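# Salem sets avoiding real linear patterns, and the Fourier decay of progression-free measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmerkin constructed Salem sets of every dimension with no three-term arithmetic progression. We prove the same for every finite family of convex linear equations with real coefficients, and in particular for every three-point pattern. This answers a question of Liang and Pramanik. For progressions we improve the decay $|\xi|^{-1/2+\varepsilon}$ to $|\xi|^{-1/2}\exp(C\sqrt{\log|\xi|})$. The power of the logarithm can be lowered if and only if it can be lowered in Behrend's bound. We also show that the three-point patterns missing from a Salem set of dimension one form a set whose closure has Hausdorff dimension zero.

## 1. Introduction

Measures are Borel probability measures unless stated otherwise. We write $e(x)=e^{-2\pi ix}$ and $\hat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. In the theorems, Fourier bounds are for real $|\xi|\ge2$, and $I$ denotes an interval of length at most $1/2$.

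An *equation* is a linear form
$$L(x_0,\dots,x_v)=t_1x_1+\dots+t_vx_v-x_0,\qquad v\ge2,\quad t_i\in\mathbb R,\quad \sum t_i=1.$$
A set $E$ *avoids* $L$ if every zero of $L$ in $E^{v+1}$ is a constant vector. We call $L$ *convex* if all $t_i>0$. For $0<t<1$ put
$$L_t=tx_1+(1-t)x_2-x_0.$$
Avoiding $L_t$ means containing no affine copy of $\{0,t,1\}$. Three-term progressions are the case $t=1/2$.

### Previous results

Shmerkin [S] constructed measures with progression-free support of two kinds:

- for $0<s<1$, Ahlfors $s$-regular measures with $|\hat\mu(\xi)|\lesssim_\varepsilon|\xi|^{-s/2+\varepsilon}$;
- a measure with $\mu(I)\lesssim_\varepsilon|I|^{1-\varepsilon}$ and $|\hat\mu(\xi)|\lesssim_\varepsilon|\xi|^{-1/2+\varepsilon}$.

Liang and Pramanik [LiP] obtained Salem sets of dimension one avoiding any finite family of convex equations with *rational* coefficients. They also reached dimension one for a specially constructed uncountable family of $L_t$, and dimension $1/2$ for badly approximable $t$. Denson's general theorem [D] gives dimension $4/9$ for arbitrary $t$.

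In [LiP, §1.1.2] they ask whether dimension one is possible for an arbitrary finite family of real convex equations, or even for a single prescribed irrational $t$. They also raise the problem of which infinite families can be avoided. For Hausdorff dimension, Keleti [K] showed that any countable family of $L_t$ can be avoided in dimension one. In contrast, a compact set of Fourier dimension greater than $2/3$ cannot avoid $L_t$ for all rational $t$ [LiP].

### New results

Call $L$ *admissible* if some field embedding $\sigma:\mathbb Q(t_1,\dots,t_v)\to\mathbb R$ has $\sigma(t_i)>0$ for all $i$. Convex equations are admissible. So is every equation with $t_1,\dots,t_{v-1}$ algebraically independent. Thus almost every equation is admissible, whatever the signs of its coefficients. We topologize equations by their coefficients, taking the disjoint union over $v$.

**Theorem 1.** *Let $\mathcal L$ be one of the following:*

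*(a) a countable compact family of admissible equations, for example any finite family of convex equations;*

*(b) the family $\{L_t:t\in T\}$, where $T\subset(0,1)$ is compact and has zero Hausdorff measure for the gauge $(\log 1/r)^{-1/6}$.*

*For each $s\in(0,1]$ there is a measure $\mu$ on $[0,1]$ whose support is a Salem set of dimension $s$ avoiding every member of $\mathcal L$. If $s<1$, then*
$$\mu([x-r,x+r])\asymp r^s\quad(x\in\operatorname{supp}\mu,\ 0<r\le1),\qquad |\hat\mu(\xi)|\lesssim|\xi|^{-s/2}\sqrt{\log|\xi|}.$$
*If $s=1$, then $\mu(I)\lesssim_\varepsilon|I|^{1-\varepsilon}$ and $|\hat\mu(\xi)|\lesssim_\varepsilon|\xi|^{-1/2+\varepsilon}$ for all $\varepsilon>0$.*

This answers the question of Liang and Pramanik on finite families. To quantify the case $s=1$, consider for $0<\gamma<1$ the conditions that, for some $C$,
$$|\hat\mu(\xi)|\le C|\xi|^{-1/2}\exp\big(C(\log|\xi|)^\gamma\big),\tag{F$_\gamma$}$$
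$$\mu(I)\le C|I|\exp\big(C(\log 1/|I|)^\gamma\big).\tag{M$_\gamma$}$$

**Theorem 2.** *Every finite family of admissible equations with algebraic coefficients is avoided by the support of a measure on $[0,1]$ satisfying $(\mathrm F_{1/2})$ and $(\mathrm M_{1/2})$. In particular, this holds for three-term progressions.*

*Every finite family of equations $L_t$, with arbitrary $t\in(0,1)$, is avoided by the support of a measure on $[0,1]$ satisfying $(\mathrm F_{5/6})$ and $(\mathrm M_{5/6})$.*

Let $r_3(N)$ be the largest size of a progression-free subset of $\{1,\dots,N\}$.

**Theorem 3.** *For $0<\gamma<1$ the following are equivalent.*

*(i) $r_3(N)\ge N\exp(-O((\log N)^\gamma))$.*

*(ii) Some measure on $[0,1]$ with progression-free support satisfies $(\mathrm F_\gamma)$ and $(\mathrm M_\gamma)$.*

*(iii) Some measure on $[0,1]$ with progression-free support satisfies $(\mathrm F_\gamma)$.*

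Behrend [B] proved (i) for $\gamma=1/2$. Raghavan [R], improving on Kelley and Meka [KM], proved $r_3(N)\le N\exp(-(\log N)^{1/6-o(1)})$. Hence $(\mathrm F_\gamma)$ with $\gamma<1/6$ forces a progression, whatever the constant. In particular, the loss in Theorem 2 cannot be reduced to a power of $\log|\xi|$.

The last theorem shows that the set $T$ in Theorem 1(b) must be very small.

**Theorem 4.** *If a compact set $E\subset[0,1]$ has Fourier dimension $1$, then the closure of $\{t\in(0,1):E\text{ avoids }L_t\}$ has Hausdorff dimension zero.*

We do not close the gap between Theorems 1(b) and 4. Nor do we know whether the factor $\sqrt{\log|\xi|}$ in Theorem 1 is needed.

### Methods and credit

There are two main steps. First, we run Behrend's sphere construction over the coefficient field and project it randomly to the line. This removes the need for any Diophantine hypothesis. Sets of polynomial values that are nearly invariant under the coefficients are familiar from sums of dilates [KL] and real interference alignment [MOMK].

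Second, we build a Cantor measure whose digit sets are randomly dilated as well as translated. Random translations are used in [Bl] and [S]. The dilations give a variance bound that permits very rapidly growing digit sets. For Salem measures with logarithmic losses but no avoidance property, see [C].

The converse results follow the trilinear scheme of Łaba and Pramanik [ŁP]. They also use Varnavides' averaging [V] and a rescaling idea of Kuca, Orponen and Sahlsten [KOS]. For other recent sufficient conditions for progressions, see [X1] and the account of work of de Orellana and Krause in [X2]. The point of Theorem 3 is that the obstruction is matched by a construction.

## 2. Finite sets without approximate solutions

Put $\|L\|=1+\sum|t_i|$. All families below are nonempty and satisfy $\|L\|\le B$ for some $B\ge2$.

For $0<\delta\le1$, call $X\subset[0,1]$ *$(\mathcal L,\delta)$-free* if $|L(x)|\ge\delta$ for every $L\in\mathcal L$ and every nonconstant tuple $x$ from $X$. Taking $x_1=\dots=x_v$ shows that such a set is $\delta$-separated. Let $\Phi_{\mathcal L}(\delta)$ be the largest size of such a set, so that $1\le\Phi_{\mathcal L}(\delta)\le2/\delta$. Define
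$$\Delta_{\mathcal L}(u)=u-\log\Phi_{\mathcal L}(e^{-u}),\qquad \kappa(\mathcal L)=\limsup_{u\to\infty}\frac{\Delta_{\mathcal L}(u)}u .$$
Then $\Delta_{\mathcal L}\ge-\log2$ and $\kappa(\mathcal L)\ge0$.

**Lemma 5.** *Let $b=\log 4B$.*

*(i) For $u,u_0>0$,*
$$\Delta_{\mathcal L}(u)\le u_0+b+u\,\frac{\Delta_{\mathcal L}(u_0)+b}{u_0}.$$
*In particular $\kappa(\mathcal L)\le(\Delta_{\mathcal L}(u_0)+b)/u_0$.*

*(ii) $\Delta_{\mathcal L\cup\mathcal L'}(u+\log2)\le\Delta_{\mathcal L}(u)+\Delta_{\mathcal L'}(u)+\log 10B$. In particular $\kappa$ is finitely subadditive.*

*(iii) If $|L-L'|\le\delta$ on $[0,1]^{v+1}$, then every $(L,2\delta)$-free set is $(L',\delta)$-free.*

*Proof.* (i) Let $X$ be $(\mathcal L,\delta)$-free and $X'$ be $(\mathcal L,\delta')$-free. Map $(x,x')\in X\times X'$ to $\frac12(x+\frac{\delta}{2B}x')\in[0,1]$, and consider a nonconstant tuple of pairs.

If its first coordinates are nonconstant, then $|L|\ge\frac12(\delta-\delta/2)$ on its image. Otherwise $|L|\ge\delta\delta'/4B$ on its image. So the map is injective and
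$$\Phi(\delta\delta'/4B)\ge\Phi(\delta)\Phi(\delta').$$
By induction, $\Phi(e^{-k(u_0+b)})\ge\Phi(e^{-u_0})^k$ for $k\ge0$. With $k=\lfloor u/(u_0+b)\rfloor$ we get
$$\Delta(u)\le u-k(u_0+b)+k(\Delta(u_0)+b),$$
which gives the claim.

(ii) Let $X$ be $(\mathcal L,\delta)$-free and $X'$ be $(\mathcal L',\delta)$-free. Cover $[-1,1]$ by at most $5B/\delta$ intervals of length $\delta/2B$. One of them contains $x-x'$ for at least $\delta|X||X'|/5B$ pairs $(x,x')$. By separation, these pairs form a matching. Let $Y\subset X$ be the set of their first coordinates.

A nonconstant tuple $y$ from $Y$ is matched with a nonconstant tuple $y'$ from $X'$. Since equations vanish on constant vectors, $|L(y)-L(y')|\le\delta/2$ for $L\in\mathcal L'$. Thus $Y$ is $(\mathcal L\cup\mathcal L',\delta/2)$-free. Now take logarithms.

(iii) This is the triangle inequality. ∎

**Lemma 6.** *Let $L$ be admissible with coefficient field $K$. Let $A\subset K$ be finite with $|A|\ge2$, and let $d\ge1$. Put*
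$$D=L(A^{v+1}),\qquad\beta=\min_{z\in D\setminus\{0\}}|z|,\qquad S=\#\{a_1^2+\dots+a_d^2:a_i\in A\}.$$
*Then*
$$\Phi_L\Big(\frac{\beta}{2d\,(\operatorname{diam}A)\,|D|^d}\Big)\ge\frac{|A|^d}{S}.$$

*Proof.* Let $Q(y)=y\cdot y$. Choose a level set $Y\subset A^d$ of $Q$ with $|Y|\ge|A|^d/S$. Suppose $y_0,\dots,y_v\in Y$ and $y_0=\sum t_iy_i$. Then
$$\sum_{i=1}^v t_iQ(y_i-y_0)=\sum_{i=1}^v t_iQ(y_i)-Q(y_0)=0.$$
Applying $\sigma$ gives a vanishing sum of real squares with positive weights, so all $y_i$ equal $y_0$. Hence $L$, applied coordinatewise, sends nonconstant tuples from $Y$ into $D^d\setminus\{0\}$.

Let $\eta=\beta/(2|D|^d)$ and choose $\lambda\in[0,1]^d$ uniformly at random. Each $z\in D^d\setminus\{0\}$ has a coordinate of modulus at least $\beta$, so
$$\mathbb P(|\lambda\cdot z|<\eta)\le2\eta/\beta=|D|^{-d}.$$
There are $|D|^d-1$ such $z$. Therefore some $\lambda$ has $|\lambda\cdot z|\ge\eta$ for all of them.

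For this $\lambda$, we have $|L(\lambda\cdot y_0,\dots,\lambda\cdot y_v)|\ge\eta$ for every nonconstant tuple from $Y$. In particular $y\mapsto\lambda\cdot y$ is injective on $Y$. Its image has diameter at most $d\operatorname{diam}A$. Divide by this number and translate into $[0,1]$. ∎

**Proposition 7.** *Let $L$ be admissible.*

*(a) $\kappa(L)=0$.*

*(b) If the coefficients of $L$ are algebraic, then $\Delta_L(u)\le C_L\,u^{1/2}$ for $u\ge1$.*

*(c) If $\tau>0$ and $t\in[\tau,1-\tau]$, then $\Delta_{L_t}(u)\le C_\tau u^{5/6}$ for $u\ge1$.*

*Proof of (a).* Let $A_m$ be the set of values at $(t_1,\dots,t_v)$ of the integer polynomials of total degree at most $m$ whose coefficients have absolute sum at most $(v+1)^m$. Then
$$L(A_m^{v+1})\subset A_{m+1},\qquad \log3\le\log|A_m|=O(m^{v+1}).$$
Fix $\varepsilon>0$. Since $\log|A_m|$ does not grow exponentially, some $m$ has $|A_{m+1}|\le|A_m|^{1+\varepsilon}$.

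Apply Lemma 6 with this fixed $A=A_m$, and let $d\to\infty$. Here $|A|\le|D|\le|A|^{1+\varepsilon}$, and $\beta$ does not depend on $d$. Also $S\le(d+1)^{|A|}$, because the sum of squares depends only on how often each element of $A$ occurs. We obtain $u_0=d\log|D|+O(\log d)$ with
$$\log\Phi_L(e^{-u_0})\ge d\log|A|-O(\log d).$$
Thus $\Delta_L(u_0)\le(\varepsilon+o(1))u_0$. Lemma 5(i) gives $\kappa(L)\le\varepsilon$.

*Proof of (b).* Let $\omega_1,\dots,\omega_k$ be an integral basis of $K$. Choose $q\in\mathbb N$ such that all $qt_i$ are algebraic integers. Apply Lemma 6 with
$$A=\Big\{\sum n_j\omega_j:n_j\in\mathbb Z,\ 0\le n_j<2^d\Big\}.$$
The elements of $qD$ have integer coordinates of size $O(2^d)$, so $|D|\lesssim2^{kd}$. A nonzero one has norm of modulus at least $1$ and conjugates of size $O(2^d)$, so $\beta\gtrsim2^{-(k-1)d}$. Also $\operatorname{diam}A\lesssim2^d$ and $S\lesssim(d4^d)^k$. Hence
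$$\Phi_L(2^{-kd^2-Cd})\ge2^{kd^2-Cd}.$$
Given large $u$, take the largest $d$ with $(kd^2+Cd)\log2\le u$. Then $\Delta_L(u)\lesssim d\lesssim\sqrt u$.

*Proof of (c).* We may assume that $u$ is large in terms of $\tau$. Put $\ell=\lfloor u^{1/6}\rfloor$. Let $\mathcal P$ be the set of integer polynomials of degree at most $\ell$ with coefficients of modulus at most $2^{\ell+1}$.

*Case 1: $|P(t)|\ge e^{-\ell^5}$ for all nonzero $P\in\mathcal P$.* Take
$$A=\Big\{\sum_{0\le j<\ell}n_jt^j:n_j\in\mathbb Z,\ 0\le n_j<2^\ell\Big\}.$$
Then $|A|=2^{\ell^2}$ and $D\subset\{P(t):P\in\mathcal P\}$. Consequently
$$|D|\le2^{\ell^2}e^{O(\ell)},\quad \beta\ge e^{-\ell^5},\quad \operatorname{diam}A\le\ell2^\ell,\quad S\le(d\ell4^\ell)^{2\ell}.$$
The argument of $\Phi$ in Lemma 6 is therefore at least $e^{-u}$ provided that
$$d(\ell^2\log2+C\ell)+\ell^5\le u,$$
where $C$ is a suitable absolute constant. Take the largest such $d$. Then $d\asymp\ell^4$, and
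$$\Delta_{L_t}(u)\le u-d\ell^2\log2+\log S=O(\ell^5).$$

*Case 2: $|P(t)|<e^{-\ell^5}$ for some nonzero $P\in\mathcal P$.* Factoring $P$ gives a complex root $\alpha$ with $|t-\alpha|\le e^{-\ell^4}$. Let $F\in\mathbb Z[X]$ be the primitive minimal polynomial of $\alpha$, with degree $k\le\ell$ and leading coefficient $q>0$.

The Mahler measures satisfy $M(F)\le M(P)\le e^{O(\ell)}$. So all roots of $F$ have modulus at most $e^{O(\ell)}$, and its coefficients have modulus at most $2^kM(F)\le e^{O(\ell)}$. Since the discriminant of $F$ is a nonzero integer, distinct roots are at least $e^{-O(\ell^3)}$ apart. But $|\alpha-\bar\alpha|\le2e^{-\ell^4}$. Hence $\alpha$ is real, and $\alpha\in(0,1)$ because $\ell$ is large.

Apply Lemma 6 to $L_\alpha$, with $d=\ell$ and
$$A=\Big\{\sum_{0\le j<k}n_j\alpha^j:n_j\in\mathbb Z,\ 0\le n_j<2^{\ell^2}\Big\},\qquad|A|=2^{k\ell^2}.$$
Using $F(\alpha)=0$ once, each element of $qD$ can be written as $G(\alpha)$, where $G\in\mathbb Z[X]$ has degree less than $k$ and coefficients of modulus at most $2^{\ell^2}e^{O(\ell)}$. So $|D|\le|A|e^{O(k\ell)}$. If $G\ne0$, then
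$$1\le|\operatorname{Res}(F,G)|\le|G(\alpha)|\,\|G\|_1^{k-1}M(F)^k,$$
where $\|G\|_1$ is the absolute sum of the coefficients. Hence $\beta\ge e^{-O(k\ell^2)}$. Finally, $\operatorname{diam}A\le k2^{\ell^2}$ and $S\le(\ell k4^{\ell^2})^{2k}\le e^{O(k\ell^2)}$.

So, with $u_0=k\ell^3\log2+Ck\ell^2$ and $C$ a large absolute constant,
$$\log\Phi_{L_\alpha}(2e^{-u_0})\ge u_0-O(k\ell^2).$$
For large $\ell$ we have $u_0\le\ell^4$, and hence $|L_t-L_\alpha|\le|t-\alpha|\le e^{-u_0}$ on $[0,1]^3$. Lemma 5(iii) gives $\Delta_{L_t}(u_0)\lesssim u_0/\ell$. Lemma 5(i) then gives
$$\Delta_{L_t}(u)\lesssim\ell^4+u/\ell\lesssim u^{5/6}.\qquad∎$$

**Corollary 8.** *The families in Theorem 1 satisfy $\kappa(\mathcal L)=0$.*

*Proof.* (a) Enumerate the family as $L^{(1)},L^{(2)},\dots$ and fix $\varepsilon>0$. Use Proposition 7(a) at one sufficiently small scale, followed by Lemma 5(iii) and 5(i). This gives an open neighbourhood $\mathcal U_j$ of $L^{(j)}$ with $\kappa(\mathcal U_j)\le\varepsilon2^{-j}$. Finitely many $\mathcal U_j$ cover $\mathcal L$, so $\kappa(\mathcal L)\le\varepsilon$ by Lemma 5(ii).

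(b) Let $T\subset[\tau,1-\tau]$, and let $J\subset(0,1)$ be an interval of small length $r$ containing a point $t\in T$. An $(L_t,2r)$-free set is $(L_{t'},r)$-free for all $t'\in J$. Proposition 7(c) and Lemma 5(i), with $u_0=\log1/r$, give
$$\kappa(\{L_{t'}:t'\in J\})\lesssim_\tau(\log1/r)^{-1/6}.$$
By hypothesis and compactness, $T$ has finite covers by such intervals with $\sum(\log1/|J|)^{-1/6}$ arbitrarily small. Apply Lemma 5(ii). ∎

## 3. From finite sets to measures

**Proposition 9.** *For $n\ge1$ let $X_n$ be a nonempty $(\mathcal L,\delta_n)$-free set. Put*
$$\rho_n=\prod_{j\le n}\frac{\delta_j}{8B},\qquad P_n=\prod_{j\le n}|X_j|,\qquad h(r)=\frac{r}{\rho_nP_n}\quad(\rho_n\le r<\rho_{n-1}),$$
*with $\rho_0=P_0=1$. Assume that $\rho_n\ge\rho_{n-1}^{5/4}$ for large $n$, and that $\log P_n/\log(1/\rho_n)\to s>0$. Then there is a measure $\mu$ on $[0,5]$ whose support avoids every member of $\mathcal L$, and such that*
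$$\mu(I)\le2h(|I|)\qquad(0<|I|<1),\tag{1}$$
$$\mu([x-4\rho_n,x+4\rho_n])\ge1/P_n\qquad(x\in\operatorname{supp}\mu,\ n\ge0),\tag{2}$$
$$|\hat\mu(\xi)|\lesssim\sqrt{h(1/|\xi|)\log|\xi|}\qquad(|\xi|\ge2).\tag{3}$$

*Proof.* Since $|X_n|\le2/\delta_n$, the sequence $\rho_nP_n$ decreases. So $h(r)\ge r$, and $h(r)/r$ is nonincreasing in $r$.

**Construction.** Let $\Omega=\prod X_n$, with the uniform product measure $m$. For $a\in\Omega$ write $a|n=(a_1,\dots,a_n)$. For a finite word $w$, write $[w]$ for its cylinder.

Fix a smooth probability density $\phi$ supported in $[1,2]$. To each finite word $w$, including the empty word, attach random variables $\lambda_w$ and $z_w$. All these variables are independent and have density $\phi$. Define
$$\pi(a)=\sum_{n\ge0}\rho_n\big(\lambda_{a|n}\,a_{n+1}+z_{a|n}\big),\qquad\mu=\pi_*m.$$
Each bracket lies in $[1,4]$, and $\rho_{n+1}\le\rho_n/16$. Hence $\pi$ is continuous and $\operatorname{supp}\mu=\pi(\Omega)\subset[0,5]$. The sum of the terms of index at least $n$ lies in a fixed interval of length at most $4\rho_n$. This proves (2).

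**Avoidance.** Let $a^0,\dots,a^v\in\Omega$ be not all equal, and let their longest common prefix $w$ have length $j$. Expand $L(\pi(a^0),\dots,\pi(a^v))$ term by term.

- Terms of index less than $j$ contribute zero.
- The term of index $j$ contributes $\rho_j\lambda_wL(a^0_{j+1},\dots,a^v_{j+1})$. This has modulus at least $\rho_j\delta_{j+1}=8B\rho_{j+1}$.
- The remaining terms contribute at most $4B\rho_{j+1}$ in modulus.

So the value is nonzero.

**Mass bound.** For $a\ne a'$ with longest common prefix of length $j$, put
$$d(a,a')=\rho_j|a_{j+1}-a'_{j+1}|\ge16\rho_{j+1},$$
and put $d(a,a)=0$. The same expansion gives
$$\tfrac12d(a,a')\le|\pi(a)-\pi(a')|\le3d(a,a').\tag{4}$$
In particular, the images of distinct cylinders of length $n$ are at least $\rho_n$ apart. An interval of length $r\ge\rho_n$ meets at most $2r/\rho_n$ of them. This proves (1). Everything so far holds for every realization.

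**Fourier decay.** Fix a large $\xi>0$, and let $n$ be least with $\rho_n\le\xi^{-2/3}$. Then
$$\rho_n\ge\xi^{-5/6},\qquad P_n^{-1}\le\xi^{-2s/3+o(1)}.$$
If $\rho_k\le1/\xi<\rho_{k-1}$, then $h(1/\xi)\ge P_k^{-1}\ge\xi^{-5s/4+o(1)}$. Since $5/8<2/3$, for large $\xi$ we have
$$P_n^{-1}\log\xi\le h(1/\xi)^{1/2}.\tag{5}$$

For a word $w$ of length $n$, let $c_w$ be the sum of the terms of $\pi(a)$ of index less than $n$, where $a\in[w]$. Then
$$\hat\mu(\xi)=\sum_{|w|=n}e(\xi c_w)Z_w,\qquad Z_w=\int_{[w]}e\big(\xi(\pi(a)-c_w)\big)\,dm(a).$$
The variable $Z_w$ depends only on the variables attached to $w$ and its extensions. So the $Z_w$ are independent of each other and of the family $(c_w)$. Clearly $|Z_w|\le1/P_n$.

Averaging over $z_w$ gives $|\mathbb EZ_w|\le|\hat\phi(\rho_n\xi)|/P_n$. Since $\rho_n\xi\ge\xi^{1/6}$ and $\hat\phi$ decays rapidly,
$$\sum_w|\mathbb EZ_w|\lesssim\xi^{-1}.\tag{6}$$

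Next let $a\ne a'$ have longest common prefix $w'$. Then $\pi(a)-\pi(a')$ is the sum of $\pm\lambda_{w'}d(a,a')$ and a quantity independent of $\lambda_{w'}$. Therefore
$$\big|\mathbb E\,e\big(\xi(\pi(a)-\pi(a'))\big)\big|\le|\hat\phi(\xi d(a,a'))|\lesssim(1+\xi d(a,a'))^{-2}.$$
Expanding $|Z_w|^2$ as a double integral gives
$$\sum_w\mathbb E|Z_w|^2\lesssim\iint\frac{dm(a)\,dm(a')}{(1+\xi d(a,a'))^2}\lesssim\iint\frac{d\mu(x)\,d\mu(y)}{(1+\xi|x-y|)^2}\lesssim h(1/\xi).\tag{7}$$
The second inequality holds for any realization of $\mu$, by (4). The third follows from (1), by cutting the line into intervals of length $1/\xi$.

We use Bernstein's inequality in the following form. If $W_i$ are independent complex random variables with $|W_i|\le M$ and $\sum\mathbb E|W_i|^2\le V$, then for an absolute constant $C$ and all $y>0$,
$$\mathbb P\Big(\Big|\sum(W_i-\mathbb EW_i)\Big|>C\big(\sqrt{Vy}+My\big)\Big)\le4e^{-y}.$$
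Apply this conditionally on $(c_w)$, with $y=4\log\xi$. By (5), (6) and (7), the bound (3) holds at $\xi$, with a constant independent of $\xi$, outside an event of probability at most $4\xi^{-4}$.

By the Borel–Cantelli lemma, almost surely (3) holds at $\xi=\sqrt k$ for all large integers $k$. Fix such a realization. Any large $\xi$ has such a point $\xi'\le\xi$ with $\xi-\xi'\lesssim1/\xi$. The function $\hat\mu$ is Lipschitz, $h(1/\xi')\le2h(1/\xi)$, and $h(1/\xi)\ge1/\xi$. So (3) holds for all large $\xi$. Enlarging the constant and using $\hat\mu(-\xi)=\overline{\hat\mu(\xi)}$ completes the proof. ∎

## 4. Proofs of Theorems 1 and 2

Dilating $[0,5]$ into $[0,1]$ changes only the constants in these theorems. Dilating into $[0,1/3]$ also rules out progressions modulo $1$, so the progression-free measures can be placed on $\mathbb R/\mathbb Z$, as in [S].

**The case $s<1$.** By Corollary 8, for a large integer $N$ the number $\delta=8BN^{-1/s}$ satisfies $\delta\le1$ and $\Phi_{\mathcal L}(\delta)\ge N$. Let every $X_n$ be an $(\mathcal L,\delta)$-free set of size exactly $N$. Then $\rho_n=N^{-n/s}$, $P_n=\rho_n^{-s}$ and $h(r)\asymp r^s$. Proposition 9 applies, and (1)–(3) give the required estimates.

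**The case $s=1$.** Let $u_n=(6/5)^n$ and $\delta_n=e^{-u_n}$, and take $X_n$ of the largest possible size. Then $\log(1/\rho_n)\sim6u_n$, so $\rho_n\ge\rho_{n-1}^{5/4}$ for large $n$. For small $r$ with $\rho_n\le r<\rho_{n-1}$, we have $u_n\asymp\log1/r$ and
$$0\le\log\frac{h(r)}r=\log\frac1{\rho_nP_n}=\sum_{j\le n}\big(\Delta_{\mathcal L}(u_j)+\log8B\big).\tag{8}$$
If $\kappa(\mathcal L)=0$, this sum is $o(u_n)$. So Proposition 9 applies with $s=1$ and $h(r)=r^{1-o(1)}$. This completes the proof of Theorem 1. ∎

If $\Delta_{\mathcal L}(u)=O(u^\gamma)$ with $0<\gamma<1$, then the sum in (8) is $O(u_n^\gamma)$. Proposition 9 therefore also gives:

> $(*)$ If $\Delta_{\mathcal L}(u)=O(u^\gamma)$, then some measure on $[0,1]$ whose support avoids $\mathcal L$ satisfies $(\mathrm F_\gamma)$ and $(\mathrm M_\gamma)$.

Theorem 2 follows from $(*)$, Proposition 7(b),(c) and Lemma 5(ii). ∎

## 5. The converse results

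In this section $|A|$ denotes the Lebesgue measure of $A$. For bounded, compactly supported $f\ge0$, put
$$\Lambda_t(f)=\iint f(x)f(y)f(tx+(1-t)y)\,dx\,dy=\int\hat f(t\xi)\,\hat f((1-t)\xi)\,\hat f(-\xi)\,d\xi.\tag{9}$$
The second equality is Plancherel's theorem. Since $\hat f\in L^2\cap L^\infty$ and dilation is continuous on $L^2$, the function $t\mapsto\Lambda_t(f)$ is continuous on $(0,1)$.

**Lemma 10.** *Let $\mu$ be a measure on $[0,1]$ with $|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-5/12}$. Suppose its support avoids $L_t$ for all $t$ in a set $T\subset[\tau,1-\tau]$, where $\tau>0$. Then for every $0<\delta\le1$ there is a Borel set $A\subset[0,2]$ with*
$$\frac1{|A|}\le4\Big(1+\int_{|\xi|\le\delta^{-2}}|\hat\mu|^2\Big),\qquad\Lambda_t(\mathbf 1_A)\lesssim\delta^{1/4}\quad(t\in\overline T).$$
*The implied constant is independent of $\delta$ and $t$.*

*Proof.* Fix $t\in T$. The image of $\mu\times\mu\times\mu$ under $L_t$ has Fourier transform
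$$\hat\mu(t\xi)\,\hat\mu((1-t)\xi)\,\hat\mu(-\xi)=O\big((1+|\xi|)^{-5/4}\big).$$
So it has a continuous density $g$, and uniformly in $t$,
$$|g(y)-g(0)|\lesssim\int\min(1,|y\xi|)\,|\xi|^{-5/4}\,d\xi\lesssim|y|^{1/4}.$$

We claim that $g(0)=0$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and let $M\ge1$. The image under $L_t$ of $\chi(M(x_1-x_2))\,d\mu(x_0)\,d\mu(x_1)\,d\mu(x_2)$ has Fourier transform
$$\int\hat\chi(\eta)\,\hat\mu(t\xi-M\eta)\,\hat\mu((1-t)\xi+M\eta)\,\hat\mu(-\xi)\,d\eta.$$
The $L^1$ norm of this function of $\xi$ is at most $\int|\hat\chi(\eta)|H(M\eta)\,d\eta$, where
$$H(z)=\int|\hat\mu(t\xi-z)\,\hat\mu((1-t)\xi+z)\,\hat\mu(-\xi)|\,d\xi.$$

Since $\hat\mu\in L^3$, Hölder's inequality shows that $H$ is bounded. It also shows that the part $|\xi|>R$ of the integral is small for large $R$, uniformly in $z$. For fixed $R$, the part $|\xi|\le R$ tends to zero as $|z|\to\infty$. Hence $H(z)\to0$ as $|z|\to\infty$. By dominated convergence, the image measure has a continuous density $g_M$ with $\|g_M\|_\infty\to0$ as $M\to\infty$.

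On the compact set $\{x\in(\operatorname{supp}\mu)^3:|x_1-x_2|\ge1/M\}$, the form $L_t$ does not vanish. So $g=g_M$ near $0$. Letting $M\to\infty$ proves the claim.

Let $f=\mu*\delta^{-1}\mathbf 1_{[0,\delta]}$, a bounded probability density on $[0,2]$. Let $W=L_t(U_0,U_1,U_2)$, where the $U_i$ are independent and uniform on $[0,1]$. Then $|W|\le1$. By (9) and Fourier inversion,
$$\Lambda_t(f)=\mathbb E\,g(-\delta W)\lesssim\delta^{1/4}.$$
Put $A=\{f\ge1/4\}$, which does not depend on $t$. Then $\Lambda_t(\mathbf 1_A)\le64\Lambda_t(f)\lesssim\delta^{1/4}$. This bound extends to $\overline T$ by continuity.

Finally $\int_Af\ge1/2$, so $1/|A|\le4\|f\|_2^2$ by Cauchy–Schwarz. Since $|\hat f(\xi)|\le\min\big(|\hat\mu(\xi)|,(\pi\delta|\xi|)^{-1}\big)$, we have $\|f\|_2^2\le1+\int_{|\xi|\le\delta^{-2}}|\hat\mu|^2$. ∎

### Proof of Theorem 3

(i)⇒(ii). If $Y\subset\{1,\dots,N\}$ is progression-free, then $Y/N$ is $(L_{1/2},1/2N)$-free. So (i) gives $\Delta_{L_{1/2}}(u)=O(u^\gamma)$, and $(*)$ applies.

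(ii)⇒(iii) is trivial.

(iii)⇒(i). Apply Lemma 10 with $T=\{1/2\}$ and $\delta=N^{-12}$. Choose $(x,y)$ uniformly in $[-1,2]\times[0,1/N]$, and let
$$Y=\{j\in\{1,\dots,N\}:x+jy\in A\}.$$
The expected size of $Y$ is $N|A|/3$.

Consider a progression $j,j+k,j+2k$ with $k\ge1$. The map $(x,y)\mapsto(x+jy,\,x+(j+2k)y)$ has Jacobian $2k$. So this progression lies in $Y$ with probability at most
$$\frac N{6k}\Lambda_{1/2}(\mathbf 1_A)\lesssim N^{-2}.$$
The expected number of progressions in $Y$ is therefore $O(1)$. Deleting one element from each gives $r_3(N)\ge N|A|/3-O(1)$. Since $r_3(N)\ge1$, it follows that
$$\frac N{r_3(N)}\lesssim\frac1{|A|}\lesssim1+\int_{|\xi|\le N^{24}}|\hat\mu(\xi)|^2\,d\xi.$$
Under $(\mathrm F_\gamma)$ the right side is at most $\exp(O((\log N)^\gamma))$. ∎

### Proof of Theorem 4

**Lemma 11.** *Let $\tau,\theta>0$, and let $\nu$ be a measure on $[\tau,1-\tau]$ with $\nu(J)\lesssim|J|^\theta$ for all intervals $J$. Then there is $\varepsilon\in(0,1)$ such that every Borel set $A\subset[0,2]$ satisfies*
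$$\int\Lambda_t(\mathbf 1_A)\,d\nu(t)\ge\tfrac14(|A|/2)^{3/\varepsilon}.$$

*Proof.* Consider first a bounded probability density $f$ on $[0,1]$ with
$$\int_Jf\le|J|^{1-\varepsilon}\quad\text{for all intervals }J.\tag{10}$$
We show that $\int\Lambda_t(f)\,d\nu\ge1/2$ if $\varepsilon$ is small. Assume $\varepsilon\le\theta/6$. The constants below are independent of $f$ and $\varepsilon$.

For $R\ge1$ let $\psi=4R\,\mathbf 1_{[0,1/4R]}$, so that $|\hat\psi|\gtrsim1$ on $[-R,R]$. If $|f_1|\le f$, then
$$\int_{|\xi|\le R}|\hat f_1|^2\lesssim\|f*\psi\|_2^2\le\|f*\psi\|_\infty\lesssim R^\varepsilon.$$
Apply this to $f_1(x)=f(x)$ and to $f_1(x)=xf(x)$. Since $\sup_{[j,j+1]}|\hat f|^2\le2\int_j^{j+1}(|\hat f|^2+|(\hat f)'|^2)$, we obtain
$$\sum_{|j|\le3R}\ \sup_{[j,j+1]}|\hat f|^2\lesssim R^\varepsilon.$$
For $R\le|\xi|\le2R$, each set $\{t:t\xi\in[j,j+1]\}$ has $\nu$-measure $O(R^{-\theta})$. Hence $\int|\hat f(t\xi)|^2\,d\nu(t)\lesssim R^{\varepsilon-\theta}$. By Cauchy–Schwarz,
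$$\iint_{R\le|\xi|\le2R}|\hat f(t\xi)\hat f(-\xi)|\,|\hat f((1-t)\xi)|\,d\xi\,d\nu(t)\lesssim(R^{2\varepsilon-\theta})^{1/2}(R^{\varepsilon})^{1/2}\le R^{-\theta/4}.$$
Summing dyadically, we can fix $R_0$, independent of $f$ and $\varepsilon$, such that frequencies $|\xi|>R_0$ in (9) contribute at most $1/8$ in modulus to $\int\Lambda_t(f)\,d\nu$. This also applies to $f_0=\mathbf 1_{[0,1]}$, for which $\Lambda_t(f_0)=1$.

By (10),
$$1-(1-x)^{1-\varepsilon}\le\int_0^xf\le x^{1-\varepsilon}\qquad(0\le x\le1).$$
Integration by parts shows that $\hat f\to\hat f_0$ uniformly on $[-R_0,R_0]$ as $\varepsilon\to0$, uniformly over all $f$ satisfying (10). So for small $\varepsilon$ the low-frequency contributions of $f$ and $f_0$ differ by at most $1/4$. This gives $\int\Lambda_t(f)\,d\nu\ge1/2$. Fix such an $\varepsilon$.

Now let $|A|>0$. Choose an interval $I=[x_I,x_I+|I|]\subset[0,2]$ maximizing $|A\cap I|/|I|^{1-\varepsilon}$. The maximum exists because this ratio is continuous in the endpoints and at most $|I|^\varepsilon$. The maximum is at least $|A|/2$. Hence $|I|^\varepsilon\ge|A|/2$, and so
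$$|A\cap I|\ge(|A|/2)\,|I|^{1-\varepsilon}\ge(|A|/2)^{1/\varepsilon}.$$
By maximality, the density
$$f(x)=\frac{|I|}{|A\cap I|}\,\mathbf 1_{A\cap I}(x_I+|I|x)$$
satisfies (10). Also
$$\Lambda_t(\mathbf 1_A)\ge\Lambda_t(\mathbf 1_{A\cap I})=\frac{|A\cap I|^3}{|I|}\Lambda_t(f).$$
Integrating in $t$ and using $|I|\le2$ proves the lemma. ∎

Let $T_E$ be the set of $t$ for which $E$ avoids $L_t$, and suppose that $\dim_{\mathrm H}\overline{T_E}>0$. By countable stability, there is $\tau>0$ such that $T=T_E\cap[\tau,1-\tau]$ has closure of positive dimension. Frostman's lemma gives a measure $\nu$ on $\overline T$ as in Lemma 11. Let $\varepsilon$ be given by that lemma, and put $\eta=\varepsilon/30$.

Since $E$ has Fourier dimension $1$, it supports a measure $\mu$ with $|\hat\mu(\xi)|^2\lesssim(1+|\xi|)^{\eta-1}$. For each $\delta\in(0,1]$, Lemma 10 gives a set $A$ with $|A|\gtrsim\delta^{2\eta}$ and $\Lambda_t(\mathbf 1_A)\lesssim\delta^{1/4}$ on $\overline T$. Lemma 11 then yields
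$$\delta^{1/5}=\delta^{6\eta/\varepsilon}\lesssim\int\Lambda_t(\mathbf 1_A)\,d\nu(t)\lesssim\delta^{1/4}.$$
This is false for small $\delta$. ∎

## References

[B] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Nat. Acad. Sci. USA* 32 (1946), 331–332.

[Bl] C. Bluhm, Random recursive construction of Salem sets, *Ark. Mat.* 34 (1996).

[C] X. Chen, Sets of Salem type and sharpness of the $L^2$-Fourier restriction theorem, arXiv:1305.5584.

[D] J. Denson, Large Salem sets avoiding nonlinear configurations, arXiv:2110.09592.

[K] T. Keleti, Construction of one-dimensional subsets of the reals not containing similar copies of given patterns, *Anal. PDE* 1 (2008).

[KL] S. Konyagin and I. Łaba, Distance sets of well-distributed planar sets for polygonal norms, arXiv:math/0405017.

[KM] Z. Kelley and R. Meka, Strong bounds for 3-progressions, FOCS 2023; arXiv:2302.05537.

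[KOS] B. Kuca, T. Orponen and T. Sahlsten, On a continuous Sárközy-type problem, *Int. Math. Res. Not.* (2023).

[ŁP] I. Łaba and M. Pramanik, Arithmetic progressions in sets of fractional dimension, *Geom. Funct. Anal.* 19 (2009); arXiv:0712.3882.

[LiP] Y. Liang and M. Pramanik, Fourier dimension and avoidance of linear patterns, *Adv. Math.* 399 (2022); arXiv:2006.10941.

[MOMK] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, Real interference alignment: exploiting the potential of single antenna systems, *IEEE Trans. Inform. Theory* 60 (2014).

[R] R. Raghavan, Improved bounds for 3-progressions, arXiv:2603.27045.

[S] P. Shmerkin, Salem sets with no arithmetic progressions, *Int. Math. Res. Not.* (2017); arXiv:1510.07596.

[V] P. Varnavides, On certain sets of positive density, *J. London Math. Soc.* 34 (1959).

[X1] On the number of 3APs in fractal sets, arXiv:2602.03029.

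[X2] Patterns, distances, and structure in sparse sets, arXiv:2611.17198.
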